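# Adaptive image processing without ellipticity: existence and sharp stability for a bilevel training scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bilevel scheme of Davoli, Fonseca and Liu, which learns the weights and the differential operators in a regularizer of total generalized variation type. We show that it can be solved over every compact set of parameters on which it is defined, and that its relaxation can be solved over every compact set. No ellipticity, null-space, embedding or trace condition is needed. The reconstructed image is Hölder continuous in the weights and the operators, with an exponent that we prove to be optimal. For second order regularizers in the plane, we characterize the operators that control the $BV$ norm.

## 1. Introduction

A variational denoising method recovers an image from a corrupted datum $u_\eta$ on $Q:=(-1/2,1/2)^N$ by minimizing
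$$\|u-u_\eta\|^2_{L^2(Q)}+\mathcal R(u).$$
The outcome depends strongly on the regularizer $\mathcal R$. The total variation [17] preserves edges but produces staircasing, which the total generalized variation $TGV$ [3, 2] was designed to reduce. When a clean image $u_c$ is available, the weights in these regularizers can be learned by bilevel optimization [10].

Davoli, Fonseca and Liu [9] proposed to learn the differential operators as well. Given weights $\alpha=(\alpha_0,\dots,\alpha_k)$ and first order operators $\mathscr B=(\mathscr B_1,\dots,\mathscr B_k)$, write $p=(\alpha,\mathscr B)$. Their regularizer is
$$PGV_p(u):=\inf_{v_1,\dots,v_k\in L^1}\big\{\alpha_0|Du-v_1|(Q)+\alpha_1|\mathscr B_1v_1-v_2|(Q)+\dots+\alpha_k|\mathscr B_kv_k|(Q)\big\}.$$
For $k=1$ and $\mathscr B_1=\operatorname{sym}\nabla$ this is $TGV^2$. The training scheme $(\mathcal T)$ over a set $\Lambda$ of parameters is
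$$\begin{aligned}
&\text{Level 1.}&&\tilde p\in\operatorname{arg\,min}\big\{\|u_p-u_c\|^2_{L^2(Q)}:\ p\in\Lambda\big\},\\
&\text{Level 2.}&&u_p:=\operatorname{arg\,min}\big\{\|u-u_\eta\|^2_{L^2(Q)}+PGV_p(u):\ u\in BV(Q)\big\}.
\end{aligned}$$

The main theorem of [9] solves $(\mathcal T)$ for $\Lambda=[\theta,1/\theta]^{k+1}\times\Sigma$. Here $\Sigma$ is a compact family of operators that have finite dimensional null-spaces and whose energy spaces embed compactly into $L^1$, uniformly over the family. The published version works under a finite null-space condition and a uniform bound on trace constants.

Our first result removes all structural assumptions on the operators. For general operators, Level 2 itself may have no solution (Theorem 6.2). We therefore also consider the scheme $(\overline{\mathcal T})$ in which $BV(Q)$ is replaced by $L^2(Q)$, and $PGV_p$ by its lower semicontinuous envelope $\mathcal R_p$.

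**Theorem 1.1** (see Theorem 5.1). *Let $u_\eta,u_c\in L^2(Q)$, and let $\Lambda$ be any nonempty compact set of nonnegative weights and first order operators. Then $(\overline{\mathcal T})$ has a solution. The scheme $(\mathcal T)$ has a solution as soon as its Level 2 problem has one for each $p\in\Lambda$.*

If $\Lambda$ is not compact, we show that an optimal regularizer still exists in the Mosco closure of $\{\mathcal R_p:p\in\Lambda\}$.

Our second result is a quantitative estimate, which takes the place of the $\Gamma$-convergence argument of [9].

**Theorem 1.2** (see Theorem 4.1 and Proposition 7.1). *Let $0<s<1/2$ and $u_\eta\in H^s(Q)$. On bounded sets of parameters, the reconstructions of $(\overline{\mathcal T})$ satisfy*
$$\|u_p-u_{p'}\|_{L^2(Q)}\le C\|u_\eta\|_{H^s(Q)}^{1-\gamma}\,|p-p'|^{\gamma},\qquad \gamma:=\frac{s}{s+k+1}.$$
*No larger exponent is valid uniformly on the unit ball of $H^s(Q)$.*

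The range $s<1/2$ is the one that allows edges, and it covers every pixel image. The theorem gives an error bound for the approximation of the scheme on a finite grid, a task left for later work in [9].

Our third result determines when the regularizer controls the $BV$ norm. We then call $\mathscr B$ *coercive*.

**Theorem 1.3** (see Theorem 6.2). *Let $k=1$, and assume that $N=2$ or that $\mathscr B$ has constant rank. Then $\mathscr B$ is coercive if and only if its symbol $\mathbb B$ has the following two properties:*

- *$\mathbb B[\zeta]\zeta\ne0$ for all $\zeta\in\mathbb C^N\setminus\{0\}$;*
- *if $\xi,a\in\mathbb R^N\setminus\{0\}$ and $\mathbb B[\xi]a=0$, then $\mathbb B[\nu]a\notin\operatorname{Im}\mathbb B[\xi]$ for some $\nu\in\mathbb R^N$.*

For all $N$ and $k$ we also solve the unrelaxed scheme $(\mathcal T)$ on an explicit class of operators that contains those of [9] and allows infinite dimensional null-spaces (Corollary 6.7).

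Several other works are close to ours. Liu [14] proved existence without ellipticity for the one-term regularizers $\alpha|\mathscr Bu|(Q)$, in which there are no auxiliary fields to control. His grid error estimate assumes that the seminorms in the family are mutually comparable. Pagliari, Papafitsoros, Raiţă and Vikelis [16] learn spatially varying weights for an arbitrary but fixed operator, and name optimization over operators under minimal assumptions as a further goal. Noncompact parameter sets are treated in [10, 7] for fixed operators, and in [8] in an abstract framework where Mosco convergence is a hypothesis. Brinkmann, Burger and Grah [5] ask which planar operators give a regularization in $BV$, and provide sufficient conditions.

Section 2 fixes the notation and introduces a family of dilations. Section 3 identifies $\mathcal R_p$. The stability estimate is proved in Section 4 and applied to the training scheme in Section 5. Coercivity is studied in Section 6, and Section 7 contains examples.

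## 2. Notations and preliminary results

Let $N\ge2$ and $k\ge1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(Q)$. For a distribution $\mu$ on $Q$, $\|\mu\|_1$ is its total variation if $\mu$ is a finite measure, and $+\infty$ otherwise. The ball of radius $r$ about the origin is $B_r$.

### 2.1. Operators and residuals

Let $V_l:=(\mathbb R^N)^{\otimes l}$, with the Euclidean norm. We set $\mathscr B_0:=D$. For $1\le l\le k$, the operator $\mathscr B_l$ acts on $V_l$-valued distributions by $\mathscr B_lv=L_l(Dv)$, where $L_l:V_{l+1}\to V_{l+1}$ is an arbitrary linear map. Its symbol is $\mathbb B_l[\xi]a=L_l(a\otimes\xi)$. Operators with fewer components are padded with zeros.

The set of all $p=(\alpha,\mathscr B)$ with $\alpha\in[0,\infty)^{k+1}$ is denoted by $\mathcal P$. It carries the Euclidean norm of $(\alpha,L_1,\dots,L_k)$. We put $\mathscr B_{l,j}:=\mathscr B_l\cdots\mathscr B_j$, an operator of order $l-j+1$, and $\mathscr B_{l,l+1}:=\mathrm{Id}$.

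Given a scalar distribution $u$ and $V_l$-valued distributions $v_l$, $1\le l\le k$, set $v_0:=u$ and $v_{k+1}:=0$. The *residuals* of $(u,v)$ are
$$\mu_l:=\mathscr B_lv_l-v_{l+1},\qquad 0\le l\le k.$$
By induction,
$$v_{l+1}=\mathscr B_{l,0}u-\sum_{j=0}^l\mathscr B_{l,j+1}\mu_j,\qquad\text{and in particular}\qquad \mathscr B_{k,0}u=\sum_{j=0}^k\mathscr B_{k,j+1}\mu_j. \tag{2.1}$$

Thus $PGV_p(u)$ is the infimum of $\sum_l\alpha_l\|\mu_l\|_1$ over the fields $v_l\in L^1$ whose residuals are finite measures. It is finite exactly when $u\in BV(Q)$.

### 2.2. Denoising with a seminorm

Let $\mathcal R:L^2(Q)\to[0,+\infty]$ be a lower semicontinuous seminorm. For $f\in L^2(Q)$, let $J_{\mathcal R}f$ be the unique minimizer of $\|u-f\|^2+\mathcal R(u)$. We use the following standard facts of convex analysis. The map $J_{\mathcal R}$ is $1$-Lipschitz, and $\mathrm{Id}-J_{\mathcal R}$ is the projection onto
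$$K_{\mathcal R}:=\{q:\ 2\langle q,w\rangle\le\mathcal R(w)\text{ for all }w\in L^2(Q)\}.$$
If $u=J_{\mathcal R}f$ and $q=f-u$, then
$$2\langle q,w\rangle\le\mathcal R(w)\quad\text{for all }w,\qquad 2\langle q,u\rangle=\mathcal R(u). \tag{2.2}$$

We write $\mathcal R_n\to\mathcal R$ if $J_{\mathcal R_n}f\to J_{\mathcal R}f$ strongly for every $f\in L^2(Q)$. For seminorms this is equivalent to Mosco convergence [1, Theorem 3.26].

### 2.3. Dilations

Fix $\rho\in C_c^\infty(\frac12Q)$ with $\rho\geq 0$ and $\int\rho=1$. For $t>0$, $y\in Q$ and a distribution $w$ on $Q$, define
$$\tau_t^yw(x):=e^{-Nt}\,w\big(y+e^{-t}(x-y)\big),\qquad T_tw:=\int_Q\tau_t^yw\,\rho(y)\,dy.$$
Neither operator increases $\|\cdot\|$ or $\|\cdot\|_1$, and
$$D\tau_t^yw=e^{-t}\tau^y_tDw,\qquad DT_tw=e^{-t}T_tDw. \tag{2.3}$$
Moreover, $\tau^y_t\tau^z_t=\tau^{y'}_{2t}$ for a point $y'$ of the segment $[y,z]$. Hence $(\tau_t^y)^2=\tau^y_{2t}$, and $T_t^2$ is an average of operators $\tau_{2t}^{y'}$. As $t\to0$, $T_t$ converges strongly to the identity on $L^1(Q)$ and on $L^2(Q)$.

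The $L^2$-adjoint of $\tau_t^y$ is $(\tau_t^y)^*w(x)=\tilde w(y+e^t(x-y))$, where $\tilde w$ is the extension of $w$ by zero. For $0<s<1/2$ we set
$$[w]_s:=\sup_{t>0,\ y\in Q}t^{-s}\max\big\{\|w-\tau_t^yw\|,\ \|w-(\tau_t^y)^*w\|\big\}.$$

**Lemma 2.1.** *The operator $T_t$ maps distributions on $Q$ into $C^\infty(\overline Q)$, and for $m\ge1$*
$$\|\nabla^mT_tw\|_1\le C_mt^{-m}\|w\|_1,\qquad \|\nabla^mT_tw\|_1\le C_mt^{s-m}[w]_s. \tag{2.4}$$
*Furthermore, $c\|w\|\le[w]_s\le C\|w\|_{H^s(Q)}$, and sets on which $[\cdot]_s$ is bounded are precompact in $L^2(Q)$.*

*Proof.* Put $\varepsilon=1-e^{-t}$. Then $T_tw(x)$ is the action of $w$ on the test function $e^{-Nt}\varepsilon^{-N}\rho((\,\cdot-e^{-t}x)/\varepsilon)$. For $x\in\overline Q$, these test functions are supported in a fixed compact subset of $Q$. So $T_tw$ is smooth on $\overline Q$, and
$$\nabla^mT_tw=(1-e^t)^{-m}\int_Q\tau_t^yw\otimes\nabla^m\rho(y)\,dy.$$
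This gives the first bound in (2.4). Since $\int\nabla^m\rho=0$, we may replace $\tau^y_tw$ by $\tau_t^yw-w$, which gives the second.

The lower bound for $[w]_s$ follows from $\|\tau_1^yw\|\le e^{-N/2}\|w\|$. For the upper bound it suffices to consider $t\le1$. The linear maps $W\mapsto W(y+e^{\pm t}(\cdot-y))-W$, with values in $L^2(Q)$, have norm at most $C$ on $L^2(\mathbb R^N)$ and at most $Ct$ on $H^1(\mathbb R^N)$. By interpolation, their norm on $H^s(\mathbb R^N)$ is at most $Ct^s$. We apply this to $W=\tilde w$, recalling that extension by zero is bounded from $H^s(Q)$ to $H^s(\mathbb R^N)$ for $s<1/2$ [11, Section 1.4.4]. The factor $e^{-Nt}$ contributes at most $Ct\|w\|$.

Finally, each $T_t$ is compact on $L^2(Q)$, and $\|w-T_tw\|\le t^s[w]_s$. This proves precompactness. ∎

## 3. The relaxed $PGV$-seminorm

**Definition 3.1.** Let $p\in\mathcal P$ and $u\in L^2(Q)$. If all the weights are positive, we set
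$$\mathcal R_p(u):=\inf\Big\{\sum_{l=0}^k\alpha_l\|\mu_l\|_1:\ v_l\in\mathcal D'(Q;V_l),\ 1\le l\le k\Big\}. \tag{3.1}$$
If some weight vanishes, we set $\mathcal R_p:=0$.

Clearly $\mathcal R_p$ is a seminorm with values in $[0,+\infty]$, and $\mathcal R_p\le PGV_p$. For $w\in C^\infty(\overline Q)$ and $0\le j\le k$, choose $v_l=\mathscr B_{l-1,0}w$ for $l\le j$ and $v_l=0$ for $l>j$. Only the $j$-th residual survives, so
$$\mathcal R_p(w)\le PGV_p(w)\le\alpha_j\|\mathscr B_{j,0}w\|_1. \tag{3.2}$$

**Proposition 3.2.** *The seminorm $\mathcal R_p$ is the lower semicontinuous envelope of $PGV_p$ in $L^2(Q)$, and the infimum in (3.1) is attained. Moreover,*
$$\mathcal R_p(\tau_t^yu)\le\mathcal R_p(u),\qquad \mathcal R_p(T_tu)\le PGV_p(T_tu)\le\mathcal R_p(u). \tag{3.3}$$

*Proof.* Suppose first that the weights are positive. Let $u_n\to u$ in $L^2(Q)$, and let $v^n$ be fields for $u_n$ with bounded cost. Along a subsequence the residuals converge weakly$^*$ as measures. By (2.1), the fields $v^n$ then converge as distributions to some $v$, and the residuals of $(u,v)$ are the limit measures. Since the total variation is weakly$^*$ lower semicontinuous, so is $\mathcal R_p$ in $L^2(Q)$. Taking $u_n=u$ shows that the infimum is attained.

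Let $S$ be $\tau_t^y$ or $T_t$. By (2.3),
$$\text{the function }Su\text{ and the fields }e^{-lt}Sv_l\text{ have residuals }e^{-(l+1)t}S\mu_l. \tag{3.4}$$
For $S=T_t$ these fields are smooth on $\overline Q$. This proves (3.3).

If a weight vanishes, lower semicontinuity is trivial, and (3.3) follows from (3.2). In both cases $T_tu\to u$ as $t\to0$, so (3.3) identifies $\mathcal R_p$ with the envelope. ∎

From now on we write $J_p:=J_{\mathcal R_p}$.

**Remark 3.3.** The fidelity term is continuous on $L^2(Q)$. Hence the Level 2 problems of $(\mathcal T)$ and $(\overline{\mathcal T})$ have the same infimum, and a solution of the former, if there is one, equals $J_pu_\eta$.

## 4. Stability of reconstructions defined by $PGV$-seminorms

This section is devoted to the following estimates.

**Theorem 4.1.** *Let $0<s<1/2$, $\gamma=s/(s+k+1)$ and $f\in H^s(Q)$.*

1. *For every $p\in\mathcal P$ we have $[J_pf]_s\le C_s[f]_s$, where $C_s$ depends only on $s$.*
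2. *If $|p|,|p'|\le M$, then, with $C=C(N,k,s,M)$,*
$$\|J_pf-J_{p'}f\|\le C\|f\|_{H^s(Q)}^{1-\gamma}|p-p'|^\gamma .$$

The proof rests on two propositions. The first transfers the regularity of the datum to the reconstruction, using only the monotonicity (3.3). It relies on the identity behind Marchaud's inequality in approximation theory.

**Proposition 4.2.** *For $a,b,f\in L^2(Q)$, $p\in\mathcal P$, $t>0$ and $y\in Q$,*
$$|\langle a,b-\tau_t^yb\rangle|\le C_st^{2s}[a]_s[b]_s,\qquad [J_pf]_s\le C_s[f]_s. \tag{4.1}$$

*Proof.* We may assume that the right-hand sides are finite. Fix $y$ and write $\tau_t=\tau_t^y$. Iteration shows that, for a bounded function $\psi\ge0$ and $\lambda>4^s$,
$$\lambda\psi(t)\le\psi(2t)+At^{2s}\ \text{ for all }t>0\quad\Longrightarrow\quad\psi(t)\le\frac{At^{2s}}{\lambda-4^s}. \tag{4.2}$$

The function $\phi(t):=\langle a,b-\tau_tb\rangle$ is bounded. From $2(\mathrm{Id}-\tau_t)=(\mathrm{Id}-\tau_{2t})+(\mathrm{Id}-\tau_t)^2$ we obtain
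$$2|\phi(t)|\le|\phi(2t)|+|\langle a-\tau_t^*a,\,b-\tau_tb\rangle|\le|\phi(2t)|+t^s[a]_s\|b-\tau_tb\|. \tag{4.3}$$
Since $2>4^s$, the first estimate follows from (4.2).

Now take $a=f$ and $b=u:=J_pf$. By (2.2) and (3.3), $\langle f-u,\tau_tu\rangle\le\langle f-u,u\rangle$. Equivalently, $\langle u,u-\tau_tu\rangle\le\phi(t)$. As $\tau_t$ and $\tau_t^*$ are contractions,
$$\max\big\{\|u-\tau_tu\|^2,\|u-\tau_t^*u\|^2\big\}\le2\langle u,u-\tau_tu\rangle\le2\phi(t). \tag{4.4}$$
Choose $\kappa>0$ with $2-\kappa>4^s$. Then (4.3), (4.4) and Young's inequality give
$$(2-\kappa)\phi(t)\le\phi(2t)+\frac{[f]_s^2}{2\kappa}t^{2s}.$$
The second estimate follows from (4.2) and (4.4). ∎

The second proposition compares two regularizers, whose domains may be different. We smooth twice: the first smoothing bounds the residuals independently of the weights, and the second makes the fields differentiable.

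**Proposition 4.3.** *Let $|p|,|p'|\le M$, $\delta:=|p-p'|$, $0<t\le1$ and $[u]_s<\infty$. Then*
$$\mathcal R_{p'}(T_t^2u)\le\mathcal R_p(u)+C\delta\,t^{s-k-1}[u]_s,\qquad C=C(N,k,M).$$

*Proof.* Set $w:=T_tu$. By (2.4),
$$\|\nabla^{j+1}w\|_1\le Ct^{s-j-1}[u]_s,\qquad0\le j\le k. \tag{4.5}$$
If $\alpha_j=0$ for some $j$, then $\alpha_j'\le\delta$. In this case (3.3) and (3.2) give $\mathcal R_{p'}(T_tw)\le\mathcal R_{p'}(w)\le C\delta\|\nabla^{j+1}w\|_1$, and we are done.

Otherwise, let $v$ be optimal for $\mathcal R_p(w)$, with residuals $\mu_j$. By (3.2),
$$\alpha_j\|\mu_j\|_1\le\mathcal R_p(w)\le C\alpha_j\|\nabla^{j+1}w\|_1.$$
The weight cancels, and
$$\|\mu_j\|_1\le Ct^{s-j-1}[u]_s. \tag{4.6}$$

Put $\tilde v_l:=e^{-lt}T_tv_l$ and $\tilde\mu_l:=e^{-(l+1)t}T_t\mu_l$. By (3.4), we may apply (2.1) to $(T_tw,\tilde v)$. Using (2.3), (2.4), (4.5) and (4.6), we find for $1\le l\le k$
$$\|\nabla\tilde v_l\|_1\le C\|\nabla^{l+1}T_tw\|_1+C\sum_{j<l}\|\nabla^{l-j}\tilde\mu_j\|_1\le Ct^{s-l-1}[u]_s.$$
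With respect to $\mathscr B'$, the residuals of $(T_tw,\tilde v)$ are $\tilde\mu_l+(\mathscr B_l'-\mathscr B_l)\tilde v_l$. Therefore
$$\mathcal R_{p'}(T_tw)\le\sum_{l=0}^k(\alpha_l+\delta)\|\mu_l\|_1+C\delta\sum_{l=1}^k\|\nabla\tilde v_l\|_1\le\mathcal R_p(w)+C\delta t^{s-k-1}[u]_s.$$
Finally, $\mathcal R_p(w)\le\mathcal R_p(u)$ by (3.3). ∎

To conclude, we test each optimality condition with a smoothing of the other solution. This is in the spirit of Kuznetsov's method [13]. Related Besov error bounds for discretized $TV$ denoising appear in [19].

*Proof of Theorem 4.1.* Assertion 1 is part of (4.1). For Assertion 2, let $\delta=|p-p'|>0$, and set $u=J_pf$, $u'=J_{p'}f$, $q=f-u$, $q'=f-u'$. Each of these four functions has $[\cdot]_s$ at most $C[f]_s$. By (2.2) and Proposition 4.3, for $t\le1$,
$$2\langle q',T_t^2u\rangle\le\mathcal R_{p'}(T_t^2u)\le2\langle q,u\rangle+C\delta t^{s-k-1}[f]_s.$$
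Since $T_t^2$ is an average of operators $\tau^y_{2t}$, (4.1) gives $|\langle q',u-T_t^2u\rangle|\le Ct^{2s}[f]_s^2$. Hence
$$\langle q'-q,u\rangle\le C\big(t^{2s}[f]_s^2+\delta t^{s-k-1}[f]_s\big).$$
By symmetry, $\langle q-q',u'\rangle$ obeys the same bound. Adding the two and using $q'-q=u-u'$, we obtain
$$\|u-u'\|^2\le C\big(t^{2s}[f]_s^2+\delta t^{s-k-1}[f]_s\big).$$

If $\delta\le[f]_s$, the choice $t^{s+k+1}=\delta/[f]_s$ yields $\|u-u'\|\le C[f]_s^{1-\gamma}\delta^\gamma$. If $\delta>[f]_s$, the same bound follows from $\|u-u'\|\le2\|f\|\le C[f]_s$. Lemma 2.1 completes the proof. ∎

## 5. The bilevel training scheme with arbitrary operators

For $\Lambda\subset\mathcal P$, let $\operatorname{cl}\mathcal R_\Lambda$ be the set of all limits, in the sense of Section 2.2, of sequences $\mathcal R_{p_n}$ with $p_n\in\Lambda$.

**Theorem 5.1.** *Let $u_\eta,u_c\in L^2(Q)$, let $\Lambda\subset\mathcal P$ be nonempty, and set $m_\Lambda:=\inf_{p\in\Lambda}\|J_pu_\eta-u_c\|$.*

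1. *The map $p\mapsto J_pu_\eta$ is continuous from $\mathcal P$ to $L^2(Q)$. If $\Lambda$ is compact, then $(\overline{\mathcal T})$ has a solution. If, in addition, Level 2 of $(\mathcal T)$ is solvable for each $p\in\Lambda$, then the same parameter solves $(\mathcal T)$.*
2. *Let $u_\eta\in H^s(Q)$ with $0<s<1/2$, and let $|p|\le M$ on $\Lambda$. If every point of $\Lambda$ is within distance $\delta$ of a finite set $\Lambda_\delta\subset\Lambda$, then*
$$0\le m_{\Lambda_\delta}-m_\Lambda\le C(N,k,s,M)\,\|u_\eta\|_{H^s(Q)}^{1-\gamma}\,\delta^{\gamma}.$$
3. *For every sequence $p_n\in\mathcal P$, bounded or not, a subsequence of $\mathcal R_{p_n}$ converges to a lower semicontinuous seminorm. For arbitrary $\Lambda$, the minimum of $\|J_{\mathcal R}u_\eta-u_c\|$ over $\mathcal R\in\operatorname{cl}\mathcal R_\Lambda$ exists and equals $m_\Lambda$.*

*Proof.* Take $f_n\in H^{1/4}(Q)$ converging to $u_\eta$ in $L^2(Q)$. The maps $p\mapsto J_pf_n$ are continuous by Theorem 4.1. They converge uniformly to $p\mapsto J_pu_\eta$, because each $J_p$ is $1$-Lipschitz. Together with Remark 3.3, this proves Assertion 1. Assertion 2 follows from Theorem 4.1 and the triangle inequality.

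We turn to Assertion 3. For $f\in H^{1/4}(Q)$, the sequence $J_{p_n}f$ is precompact by Theorem 4.1(1) and Lemma 2.1. A diagonal argument and the uniform Lipschitz bound give a subsequence along which $P_nf:=f-J_{p_n}f$ converges for every $f\in L^2(Q)$. Call the limit $Pf$.

Each $P_n$ is the projection onto $K_n:=K_{\mathcal R_{p_n}}$. The set
$$K:=\{q\in L^2(Q):\ \operatorname{dist}(q,K_n)\to0\}$$
is closed, convex and symmetric, and contains $Pf$ for every $f$. Given $q\in K$, choose $q_n\in K_n$ with $q_n\to q$. Passing to the limit in $\langle f-P_nf,q_n-P_nf\rangle\le0$ shows that $P$ is the projection onto $K$.

The seminorm $\mathcal R:=2\sup_{q\in K}\langle q,\cdot\rangle$ is lower semicontinuous and satisfies $K_{\mathcal R}=K$. Hence $\mathcal R_{p_n}\to\mathcal R$. Applied to a minimizing sequence, this gives an element of $\operatorname{cl}\mathcal R_\Lambda$ with error $m_\Lambda$. By the definition of the convergence, no element has smaller error. ∎

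## 6. Training sets of coercive operators

**Definition 6.1.** We call $\mathscr B$ *coercive* if there is $C$ such that
$$\|\nabla u\|_1\le C\Big(\|u\|_1+\sum_{l=0}^k\|\mu_l\|_1\Big)\qquad\text{for all }u,v_1,\dots,v_k\text{ smooth on }\overline Q. \tag{6.1}$$

Let the weights be positive. Applying (6.1) to the smoothing in (3.4) and letting $t\to0$, we see that coercivity is equivalent to
$$\|Du\|_1\le C_\alpha\big(\|u\|_1+\mathcal R_p(u)\big)\qquad\text{for all }u\in L^2(Q). \tag{6.2}$$
In the same way, it is equivalent to $\|\cdot\|_1+PGV_p$ being an equivalent norm on $BV(Q)$. In particular, coercive operators with positive weights always reconstruct an image in $BV(Q)$.

Let $\mathscr A:=\mathscr B_k\cdots\mathscr B_1$, with symbol $\mathbb A$. It is *elliptic* if $\mathbb A[\xi]$ is injective for all real $\xi\ne0$. It has *constant rank* if the rank of $\mathbb A[\xi]$ is the same for all such $\xi$. We consider two conditions, the second only for $k=1$, where $\mathscr A=\mathscr B$:

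**(F)** $\mathbb A[\zeta]\zeta\neq0$ for all $\zeta\in\mathbb C^N\setminus\{0\}$.

**(T)** If $\xi,a\in\mathbb R^N\setminus\{0\}$ and $\mathbb B[\xi]a=0$, then $\mathbb B[\nu]a\notin\operatorname{Im}\mathbb B[\xi]$ for some $\nu\in\mathbb R^N$.

Condition (F) restricts the action of $\mathscr A$ on gradients only. Condition (T) is a transversality requirement at the characteristic directions.

**Theorem 6.2.**

1. *If $\mathscr B$ is coercive, then (F) holds. If moreover $k=1$, then (T) holds.*
2. *If $\mathscr A$ is elliptic and (F) holds, then $\mathscr B$ is coercive, and $\mathcal R_p=PGV_p$ on $L^2(Q)$ for all positive weights.*
3. *Let $k=1$, and assume that $N=2$ or that $\mathscr B$ has constant rank. Then $\mathscr B$ is coercive if and only if (F) and (T) hold.*
4. *If $N=2$ and (F) fails, there is $u_\eta\in L^2(Q)$ for which Level 2 of $(\mathcal T)$ has no solution, whatever the weights.*

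### 6.1. Sufficient conditions

We first reduce coercivity to an interior estimate, so that no trace or extension operator is needed. Combining the Nullstellensatz with an integral representation is an idea of Smith [18].

**Proposition 6.3.** *Assume (F), and suppose that for some $R>1$*
$$\int_{B_1}|\nabla u|\le C\int_{B_R}\Big(|u|+\sum_l|\mu_l|\Big)\qquad\text{for all }u,v\text{ smooth on }\overline{B_R}. \tag{6.3}$$
*Then $\mathscr B$ is coercive.*

*Proof.* Let $u,v$ be smooth on $\overline Q$. Set $h:=\sum_l|\mu_l|$ and $d(x):=\operatorname{dist}(x,\partial Q)$.

*Step 1: a representation formula.* By (F) and the Nullstellensatz, there is $m\ge k+1$ such that every monomial of degree $m$ lies in the ideal generated by the components of $\mathbb A[\xi]\xi$. The polynomial coefficients can be taken real and homogeneous. By (2.1), for $|\beta|=m$ we then have $\partial^\beta u=\sum_j\mathscr S_{\beta j}\mu_j$, where $\mathscr S_{\beta j}$ has constant coefficients and is homogeneous of order $m-1-j$.

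Taylor's formula at $y$, averaged against $\rho$, reads (see [4, Chapter 4])
$$u(x)=\pi(x)+\sum_{|\beta|=m}\frac m{\beta!}\int_0^1t^{m-1}\int\rho(y)(x-y)^\beta\,\partial^\beta u\big((1-t)x+ty\big)\,dy\,dt.$$
Here $\pi$ is a polynomial of degree less than $m$, with coefficients bounded by $C\|u\|_1$. We insert the expression for $\partial^\beta u$ and integrate by parts in $y$. Each derivative costs a factor $t^{-1}$, so
$$u=\pi+\int_0^1g_t\,dt,\qquad g_t(x)=\sum_{j=0}^kt^j\int\kappa_j(x,y)\cdot\mu_j\big((1-t)x+ty\big)\,dy.$$
The kernels $\kappa_j$ are smooth, independent of $(u,v)$, and vanish for $y\notin\operatorname{supp}\rho$.

On functions of $(1-t)x+ty$ we have $\nabla_x=\frac{1-t}t\nabla_y$. Further integrations by parts therefore give
$$|\nabla^ig_t(x)|\le C_it^{-i}G_t(x),\qquad G_t(x):=\int_{\frac12Q}h\big((1-t)x+ty\big)\,dy. \tag{6.4}$$

*Step 2: localization.* Take a Whitney covering of $Q$ by balls $B=B(x_0,r)$ with $r=d(x_0)/(2R)$, such that the balls $B^*=B(x_0,Rr)$ have bounded overlap. For one such ball, set $w:=\pi+\int_r^1g_t\,dt$.

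The function $u-w$ and the fields $v_l-\mathscr B_{l-1,0}w$ have residuals $\mu_0,\dots,\mu_{k-1},\mu_k-\mathscr B_{k,0}w$. When $B$ is rescaled to $B_1$, we multiply the $l$-th field by $r^l$, and the $l$-th residual is then multiplied by $r^{l+1}$. Since $r\le1$, (6.3) and (6.4) give
$$\begin{aligned}\int_B|\nabla u|&\le C\int_{B^*}\Big(h+\frac{|u-w|}r+|\nabla w|+r^k|\nabla^{k+1}w|\Big)\\&\le C\int_{B^*}\Big(h+\|u\|_1+\int_0^1\frac{G_t}{t+r}\,dt\Big).\end{aligned}$$
On $B^*$ we have $d\le3Rr$. Summing over the covering,
$$\|\nabla u\|_1\le C\Big(\|h\|_1+\|u\|_1+\int_0^1\!\!\int_Q\frac{G_t(x)}{t+d(x)}\,dx\,dt\Big).$$

*Step 3: the last integral.* Let $z=(1-t)x+ty$ with $x\in Q$ and $y\in\frac12Q$. Since $d$ is concave and $1$-Lipschitz on $Q$,
$$t/4\le d(z)\le\sqrt N\,(t+d(x)).$$
One of $t$ and $1-t$ is at least $1/2$, so $\iint_{Q\times Q}F((1-t)x+ty)\,dx\,dy\le2^N\int_QF$ for every $F\ge0$. Consequently,
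$$\int_0^1\!\!\int_Q\frac{G_t(x)}{t+d(x)}\,dx\,dt\le C\int_Q\frac{h(z)}{d(z)}\int_0^{4d(z)}dt\,dz=4C\|h\|_1.$$
This proves (6.1). ∎

We verify (6.3) in two situations.

**Lemma 6.4.** *If $\mathscr A$ is elliptic, then (6.3) holds. Moreover, $v_1\in L^1_{\rm loc}(Q)$ whenever the residuals of a distributional pair $(u,v)$ are finite measures.*

*Proof.* We use the standard parametrix. Cut off the multiplier $i^{-k}(\mathbb A[\xi]^T\mathbb A[\xi])^{-1}\mathbb A[\xi]^T$ near $\xi=0$. The result is a symbol of order $-k$, so its inverse Fourier transform lies in $W^{k-1,1}(\mathbb R^N)$ and is smooth away from the origin.

Truncating this kernel, we obtain for each $r>0$ matrix-valued kernels $E\in W^{k-1,1}$ and $\psi\in C^\infty$, compactly supported in $B_r$, such that $v_1=E*\mathscr Av_1+\psi*v_1$. This holds at distance greater than $r$ from the boundary. By (2.1),
$$v_1=\sum_{j=1}^kE*\mathscr B_{k,j+1}\mu_j+\psi*(Du-\mu_0).$$
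The operators in the sum have order at most $k-1$. Moving all derivatives onto the kernels, we express $v_1$ through convolutions of $u,\mu_0,\dots,\mu_k$ with integrable kernels. Both claims follow, the first because $Du=v_1+\mu_0$. ∎

**Lemma 6.5.** *If $N=2$, $k=1$, and (F) and (T) hold, then (6.3) holds.*

*Proof.* Let $K:=\ker L_1\subset\mathbb R^{2\times2}$. By Lemma 6.4 we may assume that $K$ contains some $a\otimes\xi\neq0$. By (F), the vectors $a$ and $\xi$ are independent.

*Step 1: the structure of $K$.* We claim that there are $b,\nu\in\mathbb R^2$ such that
$$K\subset\operatorname{span}\{a\otimes\xi,\ b\otimes\nu\},\qquad\text{and }\{a,b\},\ \{\xi,\nu\},\ \{b,\nu\}\text{ are bases}. \tag{6.5}$$

The complexification of any plane of symmetric $2\times2$ matrices contains a nonzero singular matrix, which has the form $\zeta\otimes\zeta$. By (F), $K$ contains no such plane. Hence $\dim K\le2$. If $\dim K=1$, take $b=\xi$ and $\nu=a$.

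Now let $K=\operatorname{span}\{a\otimes\xi,A\}$ be a plane, and suppose that $a^\perp\cdot A\xi^\perp=0$. Then $A=c\,a\otimes\xi^\perp+b\otimes\xi$ for some $c\in\mathbb R$ and $b\in\mathbb R^2$. If $c\neq0$, then $\mathbb B[\xi^\perp]a\in\operatorname{Im}\mathbb B[\xi]$, contradicting (T). If $c=0$, then $K=\mathbb R^2\otimes\xi$ contains $\xi\otimes\xi$, contradicting (F).

So $a^\perp\cdot A\xi^\perp\ne0$. Since $\det(A+t\,a\otimes\xi)=\det A+t\,a^\perp\cdot A\xi^\perp$, there is $t$ such that $A+t\,a\otimes\xi$ has the form $b\otimes\nu$. Then $(a^\perp\cdot b)(\nu\cdot\xi^\perp)\ne0$, and $b,\nu$ are independent by (F). This proves (6.5).

*Step 2: the estimate.* Write $v=w_1a+w_2b$. Use the coordinates $y_1=\xi\cdot x$ and $y_2=\nu\cdot x$, in which $\nabla=\xi\,\partial_{y_1}+\nu\,\partial_{y_2}$. In the basis $a\otimes\xi$, $a\otimes\nu$, $b\otimes\xi$, $b\otimes\nu$, the second and third coordinate functionals vanish on $K$. Therefore
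$$|\partial_{y_2}w_1|+|\partial_{y_1}w_2|\le C|\mathscr Bv|.$$

Choose an interval $I$ and a radius $R$ with $B_1\subset\{y\in I^2\}\subset B_R$. Let $H$ be the integral on the right of (6.3). Fix $\psi\in C_c^\infty(I)$ with $\int\psi=1$, and set
$$\bar w_1(y_1):=\int w_1\psi(y_2)\,dy_2,\qquad \bar w_2(y_2):=\int w_2\psi(y_1)\,dy_1,\qquad c_0:=\int\bar w_2\psi\,dy_2.$$
The one dimensional Poincaré inequality gives $\|w_i-\bar w_i\|_{L^1(I^2)}\le CH$. Testing $v=\nabla u-\mu_0$ with $\psi(y_1)\psi(y_2)$ gives $|c_0|\le CH$.

Let $z'$ denote the $\nu$-coordinate of a vector $z$ in the basis $\{\xi,\nu\}$. Then $a'\ne0$, and $a'w_1=\partial_{y_2}u-b'w_2-\mu_0'$. Integrating against $\psi(y_2)$, we find
$$a'\bar w_1=-\int u\,\frac{d\psi}{dy_2}\,dy_2-b'c_0-\int\big(b'(w_2-\bar w_2)+\mu_0'\big)\psi\,dy_2.$$
Thus $\|w_1\|_{L^1(I^2)}\le CH$. Since $b$ and $\nu$ are independent, the symmetric argument bounds $w_2$. As $\nabla u=v+\mu_0$, (6.3) follows. ∎

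### 6.2. An obstruction of Ornstein type

When (T) fails, oscillations of $v$ can be localized at no cost. We alternate them with oscillations of $\nabla u$, following the double-or-nothing martingale that shows martingale transforms to be unbounded on $L^1$. Related laminates are used in the proofs of Ornstein's non-inequality [15] given in [6, 12].

**Proposition 6.6.** *If $k=1$ and (T) fails, then $\mathscr B$ is not coercive.*

*Proof.* There are unit vectors $\xi,a$ and vectors $b_1,\dots,b_N$ such that $\mathbb B[\xi]a=0$ and $\mathbb B[e_i]a=\mathbb B[\xi]b_i$ for all $i$.

Let $\sigma$ be smooth and $1$-periodic, with zero mean and $|\sigma|\le1$, and let $\phi$ be a primitive of $\sigma$. For $n\in\mathbb N$, $\theta\in\mathbb R^{2n}$ and $1\le j\le2n$, define $Z_0:=1$ and
$$Z_j:=\prod_{i\le j}(1+\sigma(\theta_i)),\qquad X:=\sum_{j\text{ odd}}Z_{j-1}\sigma(\theta_j),\qquad Y:=\sum_{j\text{ even}}Z_{j-1}\sigma(\theta_j).$$
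Then $X+Y=Z_{2n}-1$, and $Z_{2n}$ is nonnegative with mean $1$.

Substitute $\theta_j=\lambda_j\,a\cdot x$ for odd $j$ and $\theta_j=\lambda_j\,\xi\cdot x$ for even $j$. Set
$$u:=\sum_{j\text{ odd}}\frac{\phi(\theta_j)}{\lambda_j}Z_{j-1},\qquad v:=-\sum_{j\text{ even}}\Big(Z_{j-1}\sigma(\theta_j)\,a-\frac{\phi(\theta_j)}{\lambda_j}\sum_{i=1}^N(\partial_{x_i}Z_{j-1})\,b_i\Big).$$
When $\mathscr B$ is applied to the $j$-th bracket, the term of order $\lambda_j$ vanishes because $\mathbb B[\xi]a=0$. The terms of order one add up to
$$\sigma(\theta_j)\sum_i\partial_{x_i}Z_{j-1}\,\big(\mathbb B[e_i]a-\mathbb B[\xi]b_i\big)=0.$$
Hence, pointwise,
$$|u|+|\nabla u-Xa|+|v+Ya|+|\mathscr Bv|\le\sum_j\frac{C_j(\sigma,\lambda_1,\dots,\lambda_{j-1})}{\lambda_j}.$$

Let $\lambda_{2n},\dots,\lambda_1$ tend to infinity one after the other, in this order. The right-hand side tends to zero. Moreover, $\int_QF(\theta(x))\,dx\to\int_{[0,1]^{2n}}F\,d\theta$ for every continuous periodic $F$. For trigonometric polynomials this is the Riemann–Lebesgue lemma, and the general case follows by density. If (6.1) held, we would therefore have
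$$\int_{[0,1]^{2n}}|X|\,d\theta\le C\int_{[0,1]^{2n}}|Z_{2n}-1|\,d\theta\le2C,$$
with $C$ independent of $n$ and $\sigma$.

By approximation, the same bound holds for $\sigma(t)=\operatorname{sign}\sin2\pi t$. For odd $j$, consider the set where $\sigma(\theta_1)=\dots=\sigma(\theta_{j-1})=1$ and $\sigma(\theta_j)=-1$. It has measure $2^{-j}$, and on it
$$|X|=2^{j-1}-\tfrac13(2^{j-1}-1)\ge\tfrac13\,2^j.$$
These $n$ sets are disjoint, so $n/3\le2C$ for every $n$. This is a contradiction. ∎

*Proof of Theorem 6.2.*

*Assertion 1.* Suppose that $\mathbb A[\zeta]\zeta=0$ with $\zeta\ne0$. The real and imaginary parts of $w_n:=e^{n\zeta\cdot x}$ span an infinite dimensional subspace of
$$\mathcal N:=\{w\in L^2(Q):\ \mathscr ADw=0\}.$$
For $w\in\mathcal N$, the fields $v_l=\mathscr B_{l-1,0}w$ have zero residuals. So (6.1) would give $\|\nabla w\|_1\le C\|w\|_1$ on this subspace, contradicting Rellich's theorem. The necessity of (T) is Proposition 6.6.

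*Assertion 2.* Coercivity follows from Lemma 6.4 and Proposition 6.3. Let $\mathcal R_p(u)<\infty$, and let $v$ be optimal in (3.1). By (6.2), $v_1=Du-\mu_0$ is a finite measure. It is locally integrable by Lemma 6.4, so $v_1\in L^1(Q)$.

Now keep $u$ fixed and use the smooth fields $e^{-lt}T_tv_l$, $1\le l\le k$. The residuals of index $l\ge1$ have total variation at most $\|\mu_l\|_1$. The residual of index $0$ converges to $\mu_0$ in total variation as $t\to0$. Thus $PGV_p(u)\le\mathcal R_p(u)$.

*Assertion 3.* Necessity is Assertion 1. For $N=2$, sufficiency follows from Lemma 6.5 and Proposition 6.3.

If $\mathscr B$ has constant rank, the orthogonal projection $\Pi(\xi)$ onto $\ker\mathbb B[\xi]$ is smooth for $\xi\ne0$. Let $a\in\ker\mathbb B[\xi]$. Differentiating $\mathbb B[\xi+t\nu]\Pi(\xi+t\nu)a=0$ at $t=0$ gives $\mathbb B[\nu]a\in\operatorname{Im}\mathbb B[\xi]$ for every $\nu$. So (T) forces ellipticity, and Assertion 2 applies.

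*Assertion 4.* Let $\zeta$, $w_n$ and $\mathcal N$ be as above. Since $N=2$, after multiplying $\zeta$ by a nonzero complex number we may assume that $\operatorname{Re}\zeta=0$ or $\operatorname{Re}\zeta=e_1$. The ratio $\|\nabla w_n\|_1/\|w_n\|$ then grows like $n$ or $\sqrt n$, respectively.

As $\mathcal N$ is closed in $L^2(Q)$, the closed graph theorem provides $u_\eta\in\mathcal N\setminus BV(Q)$. Then $\mathcal R_p(u_\eta)=0$, so $J_pu_\eta=u_\eta\notin BV(Q)$. By Remark 3.3, Level 2 of $(\mathcal T)$ has no solution. ∎

Combining Theorems 5.1 and 6.2, we obtain the following result for the unrelaxed scheme.

**Corollary 6.7.** *Let $\Lambda\subset\mathcal P$ be nonempty and compact. Assume that for each $p\in\Lambda$ the weights are positive and $\mathscr A$ is elliptic. If (F) holds throughout $\Lambda$, then for all $u_\eta,u_c\in L^2(Q)$ the scheme $(\mathcal T)$ has a solution $\tilde p$, with $u_{\tilde p}\in BV(Q)$. For $N=2$, condition (F) is also necessary for $(\mathcal T)$ to be defined for all data.*

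## 7. Explicit examples and observations

### 7.1. Optimality of the Hölder exponent

**Proposition 7.1.** *Let $0<s<1/2$ and $\gamma=s/(s+k+1)$. Let $p_\delta$ have unit weights and operators $(D,\dots,D,\delta D)$. For all small $\delta>0$ there is $f_\delta$ such that*
$$\|f_\delta\|_{H^s(Q)}\le1,\qquad \|J_{p_\delta}f_\delta-J_{p_0}f_\delta\|\ge c\,\delta^{\gamma},$$
*with $c>0$ independent of $\delta$.*

*Proof.* Fix a nonzero $\chi\in C_c^\infty(Q)$. For large $\lambda$, set
$$f:=\lambda^{-s-k-1}\,\partial_1^{k+1}\big(\chi\cos\lambda x_1\big).$$
Then $c\lambda^{-s}\le\|f\|\le C\lambda^{-s}$ and $\|f\|_{H^1(Q)}\le C\lambda^{1-s}$. After multiplying $\chi$ by a small constant, interpolation gives $\|f\|_{H^s(Q)}\le1$. Since $\mathcal R_{p_0}=0$, we have $J_{p_0}f=f$.

For $p_\delta$ and any pair $(w,v)$, identity (2.1) reads $D^{k+1}w=\sum_{j<k}D^{k-j}\mu_j+\delta^{-1}\mu_k$. Hence
$$2|\langle f,w\rangle|\le C_0\Big(\lambda^{-s-1}\sum_{j<k}\|\mu_j\|_1+\delta^{-1}\lambda^{-s-k-1}\|\mu_k\|_1\Big).$$
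Choose $\lambda$ so that $\delta=C_0\lambda^{-s-k-1}$. For small $\delta$ we obtain $f\in K_{\mathcal R_{p_\delta}}$, that is, $J_{p_\delta}f=0$. Finally, $\|f\|\ge c\lambda^{-s}=c'\delta^\gamma$. ∎

### 7.2. The role of condition (T)

In the plane, $\mathscr Bv=(\partial_1v_2,\operatorname{div}v)$ satisfies (F), so its regularizer vanishes only on a finite dimensional space. However, $\mathbb B[e_2]e_1=0$ and $\mathbb B[e_1]e_1=\mathbb B[e_2]e_2$. Thus (T) fails, and $\mathscr B$ is not coercive.

For $N=3$, the operator $\mathscr Bv=(\partial_3v,\ \nabla v_3,\ \partial_1v_2,\ \partial_1v_1+\partial_2v_2)$ satisfies (F). It also satisfies (T), with $\nu=e_3$. On functions independent of $x_3$ with $v_3=0$, it reduces to the previous example, so it is not coercive. The hypothesis "$N=2$ or constant rank" in Theorem 1.3 therefore cannot be dropped. We do not characterize the coercive operators of nonconstant rank for $N\ge3$.

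### 7.3. Comparison with other works

In [9], each $\mathscr B_l$ has a finite dimensional null-space. Testing with $a\,e^{n\zeta\cdot x}$ shows that $\mathbb B_l[\zeta]$ is then injective for every complex $\zeta\ne0$. Hence $\mathscr A$ is elliptic and satisfies (F), and Corollary 6.7 contains the existence theorem of [9].

The corollary is strictly more general. For $N=2$ it applies to the family
$$v\mapsto\operatorname{sym}\nabla v-\tfrac t2(\operatorname{div}v)\,\mathrm{Id},\qquad0\le t\le1.$$
The last member of this family annihilates every holomorphic map, so it is excluded in [9].

The model of [5] corresponds to $N=2$, $k=1$ and
$$\mathscr Bv=\big(\beta_1\operatorname{curl}v,\ \beta_2\operatorname{div}v,\ \beta_3(\partial_2v_2-\partial_1v_1),\ \beta_4(\partial_2v_1+\partial_1v_2)\big).$$
This operator is coercive if and only if at least two of $\beta_2,\beta_3,\beta_4$ are nonzero. Indeed, if at most one is nonzero, then $\mathbb B[\zeta]\zeta$ has at most one nontrivial component, and (F) fails. Conversely, adding components preserves coercivity, so it suffices to check three pairs:

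- The pair $(\beta_3,\beta_4)$ gives an elliptic operator satisfying (F).
- The pair $(\beta_2,\beta_3)$ gives an operator equivalent to $(\partial_1v_1,\partial_2v_2)$. It is not elliptic, but it satisfies (F) and (T).
- The pair $(\beta_2,\beta_4)$ is equivalent to the preceding one after a rotation by $\pi/4$, which preserves (F) and (T).

By Theorem 5.1, the relaxed scheme can learn $\beta$ over the whole of $[0,1]^4$, including the values at which coercivity is lost.
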